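\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\w}{\omega_\Lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\out}{\xi_{\rm out}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Non-extensive Bose-Einstein Condensation\\ with a Two-body Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Michoel and Verbeure showed that a diagonal repulsion makes the condensate of the imperfect Bose gas non-extensive. We prove that the same happens in a continuum gas with a weak finite-range two-body repulsion, held fixed in the thermodynamic limit. The result covers all dimensions $d\geq3$ and every density $\rho$ above the ideal critical density $\rho_c$. No mode is macroscopically occupied, and the generalized condensate density tends to $\rho-\rho_c$ as the two-body coupling tends to zero. Macroscopic occupation is excluded for an arbitrary potential energy, by a bound whose exponent is optimal.
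\end{abstract}

\section{Introduction}

A Bose gas can condense without putting a finite fraction of its particles into any one state. This is non-extensive, or type III, condensation \cite{BLP}. In the ideal gas it is produced by anisotropic boxes. Michoel and Verbeure \cite{MV}, starting from a model of Schr\"oder \cite{S}, produced it in cubes by an interaction. Their Hamiltonian is the case $\eta=0$, $g=\lambda/2$ of
\begin{equation}\label{H}
H_\Lambda=T_\Lambda+\eta U_\Lambda+\frac{\lambda}{V}N^2+\frac{g}{V}\sum_{k\in\Lambda^*}N_k^2 .
\end{equation}
Here $\Lambda$ is a periodic cube of volume $V=L^d$, $\Lambda^*=\frac{2\pi}{L}\Z^d$, $N_k=a_k^*a_k$, $N=\sum_kN_k$, and
\[
T_\Lambda=\sum_{k\in\Lambda^*}|k|^2N_k,\qquad U_\Lambda=\sum_{i<j}v(x_i-x_j).
\]
They proved that every $N_k$ has expectation $o(V)$, while the generalized condensate density is at least $\rho-\rho_c$.

Bru and Zagrebnov \cite{BZ1,BZ2} found related models with two coexisting condensates. For one of them, Bru, Nachtergaele and Zagrebnov \cite{BNZ} computed the limit states and located the modes that carry the condensate. All these Hamiltonians are functions of the $N_k$. Type III condensation has also been obtained in a random medium, with an interaction that weakens as the system grows \cite{BKPS}. As far as we know, it has not been established for (\ref{H}) at any fixed $\eta>0$.

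Ordinary condensation at fixed interaction was recently proved for dilute three-dimensional gases at low temperature \cite{O1,O2,O3}. These theorems concern exact ground states and Gibbs states, and use the positivity of their kernels. The last term of (\ref{H}) destroys this positivity, so they do not apply to our model.

In section \ref{SM} we show that the last term of (\ref{H}) leaves the free energy density unchanged and forces
\[
\sum_k\w(N_k^2)\leq CV^{2-2/(d+2)}
\]
in the Gibbs state $\w$. This needs no smallness of the interaction, and the exponent cannot be lowered. Section \ref{BEC} contains the main result, Theorem \ref{main}. For every $\rho>\rho_c$ and all small fixed $\eta>0$, the generalized condensate survives, with density close to $\rho-\rho_c$. We prove this for \emph{every} family of states that minimizes the free energy of $T_\Lambda+\eta U_\Lambda$ up to $o(V)$. This stability replaces the missing positivity.

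Several tools of section \ref{BEC} are borrowed. The strategy of bounding the density matrix by an overlap of probability measures, and of transporting a particle along random routes that avoid defective cells, is that of \cite{O1,O2,O3}. These papers also use an exterior-power trace estimate like our Lemma \ref{equal}. The second moment argument is that of Peres and Sly \cite{PS}; see also \cite{AMMSS,GS}. The routes are of the type introduced in \cite{BPP,HM}, and the auxiliary bonds follow Edwards and Sokal \cite{ES}. We prove the versions that we need. What we add is the gauge argument of section \ref{SM}, a construction on long pieces of Feynman loops that works down to $\rho_c$, and an exponential estimate that passes to all approximate minimizers.

\section{The model}\label{SM}

We assume that $v\geq0$ is even, bounded, compactly supported, and bounded below by a positive constant near the origin. In (\ref{H}) we take $g>0$ and $\eta,\lambda\geq0$ with $\eta+\lambda>0$. The state $\w$ is either the canonical Gibbs state with $\lfloor\rho V\rfloor$ particles, or the grand-canonical one with $\w(N)=\rho V$. For $d\geq3$ the critical density is
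\[
\rho_c=\int\frac{dk}{(2\pi)^d}\,\frac1{e^{\beta|k|^2}-1}.
\]
By a change of the unit of length we may and do set $\beta=1$.

Let $K=T_\Lambda+\eta U_\Lambda$ and $F(\sigma)=\sigma(K)-\mathcal S(\sigma)$, where $\mathcal S$ is the entropy. We use the standard facts that the canonical free energy density of $K$ converges to a convex function $\varphi(\rho)$, and that the grand-canonical pressure converges to its Legendre transform \cite{Ru,Ro}. They imply $\liminf F(\sigma_\Lambda)/V\geq\varphi(\rho)$ whenever $\sigma_\Lambda(N)/V\to\rho$. We call such a family $\sigma_\Lambda$ \emph{almost minimizing} if $F(\sigma_\Lambda)/V\to\varphi(\rho)$.

Put $W=\sum_kN_k(N_k-1)$. A slowly varying random phase makes $W$ small at little cost in energy.

\begin{lemma}\label{gauge}
For every integer $M\geq1$ there is a random unitary $G=\prod_je^{i\theta(x_j)}$ such that, with $C$ depending only on $d$,
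\[
\E\,G^*T_\Lambda G\leq T_\Lambda+CM^2L^{-2}N,\qquad \E\,G^*WG\leq CM^{-d}N^2 .
\]
\end{lemma}
\begin{proof}
Divide $\Lambda$ into $M^d$ cubes of side $D=L/M$. Let $0\leq\phi_j\leq1$ equal one on the $j$-th cube and vanish at distance $D$ from it, with $|\nabla\phi_j|\leq C/D$. Take $\theta=\sum_jt_j\phi_j$, where the $t_j$ are independent and uniform on $[-\pi,\pi]$. Since $\E\nabla\theta=0$ and $|\nabla\theta|\leq C/D$, the first bound holds.

We have $W=\sum_{i\neq j}\Pi_{ij}$, where
\[
(\Pi\psi)(x,y)=\frac1V\int_\Lambda\psi(x+z,y-z)\,dz .
\]
Conjugation by $G$ multiplies the integrand by
\[
\exp i[\theta(x+z)+\theta(y-z)-\theta(x)-\theta(y)].
\]
Average first over the $t_j$ whose cube contains $x+z$. The result is zero unless $x+z$ is within $CD$ of $x$, $y$ or $y-z$. These $z$ have measure at most $CD^d$. The averaged operator is self-adjoint, so Schur's test bounds its norm by $CM^{-d}$.
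\end{proof}

\begin{theorem}\label{free}
The family $\w$ is almost minimizing, and $\w(N^2)\leq CV^2$.
\end{theorem}
\begin{proof}
Let $\sigma$ be the canonical Gibbs state of $K$ with $\lfloor\rho V\rfloor$ particles. In the grand-canonical case, mix it with the next one so that $\sigma(N)=\rho V$. Use $G\sigma G^*$ as a trial state for $H_\Lambda$ and average over $G$. As $G$ commutes with $U_\Lambda$ and $N$,
\begin{equation}\label{trial}
F(\w)+\frac\lambda V\bigl(\w(N^2)-\w(N)^2\bigr)\leq F(\sigma)+CV(M^2L^{-2}+M^{-d})+C .
\end{equation}
The choice $M=\lceil\sqrt L\,\rceil$ gives the first claim. For the second, use (\ref{trial}), the bound $\w(T_\Lambda)-\mathcal S(\w)\geq-CV$, and the superstability bound $U_\Lambda\geq cN^2/V-CN$.
\end{proof}

\begin{theorem}\label{nomacro}
(i) Let $d\geq1$, and replace $\eta U_\Lambda$ in (\ref{H}) by any potential energy depending only on the positions. Every Gibbs state $\omega$ with finite energy and $\bar N=\omega(N^2)^{1/2}<\infty$ satisfies
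\[
\omega(W)\leq C_d\,\bar N^2\,(g\bar NL^{2-d})^{-d/(d+2)} .
\]
In particular, in our model,
\[
\sum_k\w(N_k^2)\leq CV^{2-2/(d+2)},\qquad \max_k\w(N_k)\leq CV^{1-1/(d+2)} .
\]
(ii) If $\eta=0$, $d\geq3$ and $\rho>\rho_c$, then $\sum_k\w(N_k)^2\geq cV^{2-2/(d+2)}$ for large $V$.
\end{theorem}
\begin{proof}
(i) The unitary $G$ preserves entropy and particle number. The variational principle therefore gives $\omega(H_\Lambda)\leq\omega(G^*H_\Lambda G)$. With $y=g\bar NL^{2-d}$, Lemma \ref{gauge} yields
\[
\omega(W)\leq C\bar N^2(M^2/y+M^{-d}).
\]
Take $M=\lceil y^{1/(d+2)}\rceil$ if $y\geq1$, and use $W\leq N^2$ otherwise.

(ii) Let $Z'=\prod_{k\neq0}(1-e^{-|k|^2})^{-1}$. The ideal canonical partition function equals $Z'$ times the probability that independent geometric occupations of the nonzero modes do not exceed the particle number in total. As $\rho>\rho_c$, Markov's inequality bounds this probability below. Thus (\ref{trial}) with $M=\lceil L^{2/(d+2)}\rceil$ gives
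\[
F(\w)\leq-\ln Z'+CV^{d/(d+2)}.
\]
Put $p=AV^{-1/(d+2)}$. The variational principle for the ideal Hamiltonian $T_\Lambda+N_0/V-\frac12p^2\sum_{|k|\geq p}N_k$ shows that
\[
\frac{p^2}2\sum_{|k|\geq p}\w(N_k)\leq CV^{d/(d+2)}+C\ln V+\frac{p^2}2\sum_{|k|\geq p}\frac1{e^{|k|^2-p^2/2}-1}.
\]
The last sum is $V\rho_c+o(V)$. For large fixed $A$, the $O(V^{2/(d+2)})$ modes with $|k|<p$ therefore hold at least $(\rho-\rho_c)V/2$ particles. Apply the Cauchy-Schwarz inequality.
\end{proof}

\section{Bose-Einstein condensation}\label{BEC}

For a family of states $\sigma_\Lambda$, define the lower generalized condensate density
\[
\underline\rho_0=\lim_{\delta\to0}\liminf_{V\to\infty}\frac1V\sum_{|k|<\delta}\sigma_\Lambda(N_k),
\]
and define $\overline\rho_0$ with $\limsup$. The condensation is non-extensive if $\underline\rho_0>0$ and $\max_k\sigma_\Lambda(N_k)=o(V)$. By section \ref{SM}, it remains to estimate $\underline\rho_0$ and $\overline\rho_0$ for almost minimizing families.

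We work with the Gibbs state of $K$. Lemmas \ref{equal}--\ref{thermo} control its density in external fields. Lemmas \ref{insert}--\ref{typical} prove coherence in large boxes, conditionally on the exterior. Lemma \ref{laplace} turns this into an exponential estimate, which survives an error $o(V)$ in the free energy.

From now on $d\geq3$ and $\rho_0=\rho-\rho_c>0$. We take $\eta>0$ small, and then $L$ large depending on $\eta$. The symbol $o(1)$ refers to $L\to\infty$ followed by $\eta\to0$. Constants $C,c$ are independent of $\eta$ and $L$. Set
\begin{gather*}
n=\lceil1/\eta\rceil,\qquad \kappa=\ln(1/\eta),\qquad \ell=\eta^{-2/5},\\
s=\lceil\kappa^4\ell^2\rceil,\qquad q=\kappa\ell^{-d},\qquad \Theta=\eta^{-1/30}.
\end{gather*}
Then $\eta\ell^d\to\infty$ and $q\leq\eta$. Both $\eta s\Theta^3$ and $qs$ tend to zero faster than any power of $1/\kappa$.

\medskip\noindent\textbf{Loops.}
Write $N(f)=\sum_if(x_i)$, and $N(Q)$ for the number of particles in a set $Q$. For bounded $w$, let $\Gamma^w$ and $Z(w)$ be the Gibbs state and partition function of $K-N(w)$ on Fock space. Let $p_t$ be the kernel of $e^{t\Delta}$ on $\Lambda$, and $\W^t_{x,y}$ the Brownian bridge measure of mass $p_t(x-y)$. Put
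\[
\gamma_c(x)=\sum_{j\geq1}(4\pi j)^{-d/2}e^{-|x|^2/4j},\qquad\text{so that }\gamma_c(0)=\rho_c.
\]

The Feynman-Kac formula \cite{Gi} associates with $\Gamma^w$ a probability measure $P^w$ on finite sets $\xi$ of \emph{links}, that is, paths of duration one. The links join up into loops. Their initial positions, the \emph{points} of $\xi$, are the particle positions. The weight of $\xi$ is $\exp(\int_\xi w-\mathcal U(\xi))$, where
\[
\int_\xi w=\sum_{b\in\xi}\int_0^1w(b(t))\,dt,\qquad
\mathcal U(\xi)=\eta\sum_{\{b,b'\}\subset\xi}\int_0^1v(b(t)-b'(t))\,dt .
\]
The law of the loops is invariant under shifts of time. We identify a path of integer duration with its set of links, and write
\[
\Phi(\mathbf b|\xi)=\mathcal U(\xi\cup\mathbf b)-\mathcal U(\xi)\geq0 .
\]

Let $P^w_{\mathbf y,\mathbf x}$ be the measure, with the same weight and normalization, on configurations of loops and $k$ nonempty open chains. The chains lead from $y_1,\dots,y_k$ to $x_1,\dots,x_k$ in any order. The mass of this measure is the reduced density matrix $\gamma^{(k)}(\mathbf y;\mathbf x)$ of $\Gamma^w$. Its diagonal is denoted by $\rho^{(k)}$, and we write $\gamma^w,\rho^w$ for $k=1$. Positive definiteness gives
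\begin{equation}\label{posdef}
0\leq\gamma^{(k)}(\mathbf y;\mathbf x)\leq\tfrac12\bigl(\rho^{(k)}(\mathbf x)+\rho^{(k)}(\mathbf y)\bigr).
\end{equation}

Relabelling the particles gives the cutting identity, for $h\geq0$,
\begin{multline}\label{cut}
\int P^w(d\xi)\sum_{\mathbf b}h(\mathbf b,\xi\setminus\mathbf b)\\
=\int d\mathbf x\,d\mathbf y\prod_i\W^{j_i}_{x_i,y_i}(db_i)\,P^w_{\mathbf y,\mathbf x}(d\xi)\,e^{\int_{\mathbf b}w-\Phi(\mathbf b|\xi)}h(\mathbf b,\xi).
\end{multline}
The sum is over ordered families of stretches of $j_1,\dots,j_k$ consecutive links, all $\sum_i(j_i+1)$ of whose points are distinct. The same rule applies when we remove a whole loop, a whole chain, or an end of a chain.

Finally, fix a bounded, even, positive definite function $\bar v\geq v$, supported in a ball of radius $R_0$ about the origin. A multiple of the convolution square of the indicator of a ball will do. Let $\mathcal N(x,t)$ be the number of links within $R_0$ of $x$ at time $t$.

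\begin{lemma}\label{equal}
For real Lipschitz $f$, one has $\Gamma^w(e^{N(f)})\leq Z(w+f+|\nabla f|^2)/Z(w)$.
\end{lemma}
\begin{proof}
Fix the particle number, and put $h=K-N(w)$ and $\psi_t=e^{tN(f)}e^{-th}\psi$. For $0<t\leq1$,
\[
\tfrac12\tfrac d{dt}\|\psi_t\|^2=-\langle\psi_t,(h-N(f+t^2|\nabla f|^2))\psi_t\rangle .
\]
The same calculation applies on the $j$-th exterior power. Hence the product of the $j$ largest singular values of $e^{N(f)}e^{-h}$ is at most $e^{-(E_1+\dots+E_j)}$, where $E_1\leq E_2\leq\cdots$ are the eigenvalues of $h-N(f+|\nabla f|^2)$. Weak logarithmic majorization bounds the trace norm by $\sum_je^{-E_j}$. Now sum over the particle number.
\end{proof}

Call $w$ \emph{admissible} if $w\leq A\eta+w_1$, where $A$ is a fixed constant, $w_1\geq0$, and $\int_0^{2n}\|e^{t\Delta}w_1\|_\infty dt\leq\frac1{16}$. Constants may depend on $A$. We also write
\[
r_j(x)=\iint p_j(x-y)\,\gamma^w(y;y')\,p_j(y'-x)\,dy\,dy' .
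\]

\begin{lemma}\label{upper}
If $w$ is admissible, then $\rho^w\leq C$. Consequently, if $f\geq0$ and $w+2f$ is admissible,
\begin{equation}\label{expmom}
Z(w+f)\leq e^{C\|f\|_1}Z(w),\qquad \Gamma^w(e^{N(f)})\leq e^{C\|f\|_1},
\end{equation}
the second bound holding when also $|\nabla f|\leq f\leq1$.
\end{lemma}
\begin{proof}
Consider a bridge of duration $\tau\leq2n$ with arbitrary endpoints. Its marginal at time $t$ is a mixture of heat kernels at time at least $\frac12\min(t,\tau-t)$. So the mean of $\int w_1$ along it is at most $\frac14$. Khasminskii's lemma, that is, the time-ordered expansion of the exponential, bounds the mean of $e^{2\int w}$ by $C$.

Fix $x_0$, let $\chi(x)=e^{-|x-x_0|/\sqrt n}$, and consider
\[
\mathcal I=\iint\chi(x)v(x-y)\rho^{(2)}(x,y)\,dx\,dy .
\]
We split $\mathcal I$ according to the length of the loop through $x$.

Loops of length at most $n$ contribute at most $C\int\chi(1+\rho^w)$. To see this, remove the loop, drop $\Phi$, and use $\sum_{j\leq n}p_j\leq C$. The resulting bound on the pair density is $C$ if $y$ is on the same loop, and $C\rho^w(y)$ otherwise.

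A link on a longer loop lies in exactly $n$ stretches of length $n$. After averaging over time, such loops contribute at most
\[
\frac2{\eta n}\int P^w(d\xi)\sum_b\Bigl(\sup_b\chi\Bigr)\Phi(b|\xi\setminus b),
\]
where $b$ runs over these stretches. Apply (\ref{cut}), $\Phi e^{-\Phi}\leq1$ and (\ref{posdef}). At either endpoint $x$ of $b$ we have $\sup_b\chi\leq\chi(x)e^{\diam b/\sqrt n}$. By the first paragraph and the Cauchy-Schwarz inequality, the result is at most $C\int\chi\rho^w$.

On the other hand, partition $\Lambda$ into small cubes $z$ of size of order one, with mean particle numbers $\bar n_z$. Since $v$ is positive near the origin,
\[
\mathcal I\geq c\sum_z\chi(z)(\bar n_z^2-\bar n_z).
\]
The two bounds give $\int\chi\rho^w\leq C\int\chi\leq Cn^{d/2}$.

Now $\rho^w(x_0)$ is the mass of chains from $x_0$ to $x_0$. Remove the whole chain if its length is at most $2n$, and its first and last $n$ links otherwise. This gives
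\[
\rho^w(x_0)\leq C+Cr_n(x_0)\leq C+C\int p_n(x_0-y)\rho^w(y)\,dy\leq C .
\]
The bounds (\ref{expmom}) follow from $\frac d{dt}\ln Z(w+tf)=\int f\rho^{w+tf}$ and Lemma \ref{equal}.
\end{proof}

\begin{lemma}\label{local}
Let $|w|\leq A\eta$ and $r=r_s(x)$. Uniformly for $x',x''$ within $R_0$ of $x$,
\begin{align*}
\gamma^w(x';x'')&=\gamma_c(x'-x'')+r+o(1),\\
\rho^{(2)}(x,x')&\geq(\rho_c+r)^2+2r\gamma_c(x-x')+\gamma_c(x-x')^2-o(1).
\end{align*}
\end{lemma}
\begin{proof}
We first show that, for $k\leq2$,
\begin{equation}\label{open}
\int\bigl(1+\mathcal N(z,t)\bigr)\,dP^w_{\mathbf y,\mathbf x}\leq C .
\end{equation}
Apply (\ref{expmom}) to $f(x)=ce^{-|x-z|}$ with $c$ small. This is allowed because $d\geq3$. It shows that all moments of the particle number in a set of bounded diameter are bounded.

Integrate the endpoints in (\ref{open}) over unit cubes. The result is
\[
\tr\bigl(X\Gamma^{1-t}(1+\mathcal N)\Gamma^t\bigr).
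\]
Here $\Gamma$ is the density operator of $\Gamma^w$, $\mathcal N$ is the number operator of the ball about $z$, and $X$ is a product of creation and annihilation operators for these cubes. By the Cauchy-Schwarz inequality, this is at most
\[
\Gamma^w(X^*X+XX^*)^{1/2}\,\Gamma^w((1+\mathcal N)^2)^{1/2}\leq C .
\]
The pointwise bound follows by removing the first and last link of each chain. This changes $\mathcal N$ by at most four and averages the endpoints against Gaussians. Chains of at most two links disappear and leave a bounded factor.

Let $\mathbf b$ consist of at most four independent normalized bridges, with arbitrary endpoints and total duration $j\leq4n$. Then
\begin{equation}\label{phi}
\E_{\mathbf b}\int\Phi(\mathbf b|\xi)\,P^w_{\mathbf y,\mathbf x}(d\xi)\leq C\eta j .
\end{equation}
For the interaction with $\xi$ this is (\ref{open}). For the interaction within $\mathbf b$, note that the increment over time $i$ of a bridge of duration $\tau$ has density at most $C\min(i,\tau-i)^{-d/2}+C/V$, and sum over $i$.

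Now remove each open chain of length at most $2s$, and the first and last $s$ links of each longer chain. By (\ref{phi}), replacing $e^{\int w-\Phi}$ by one costs $O(\eta s)$. A short chain then gives a factor $\gamma_c+o(1)$. The ends of a long chain are averaged against $p_s$. We may move the centre of $p_s$ to $x$ at a cost $O(s^{-1/2})$, because the kernels are bounded. This proves the first formula.

For the second formula, two short chains give $\rho_c^2+\gamma_c^2$. One short and one long chain give $2\rho_cr+2\gamma_cr$. With $\hat a=a(p_s(x-\cdot))$, two long chains give
\[
\Gamma^w(\hat a^{*2}\hat a^2)\geq r^2-\|p_s\|_2^2\,r=r^2-o(1).\qedhere
\]
\end{proof}

Let $\mu$ be the constant for which $\Gamma^\mu(N)=\rho V$. Put $v_0=\int v$ and $v_1=\int v\gamma_c$.

\begin{lemma}\label{thermo}
(i) One has $\mu=\eta(v_0\rho+v_1+o(1))$ and, for $|f|\leq\eta$,
\[
\ln\frac{Z(\mu+f)}{Z(\mu)}\leq\rho\int f+\frac1{2v_0\eta}\int f^2+o(1)\eta V .
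\]
(ii) There are constants $\theta,c_*\in(0,1)$ such that $\rho^{\mu+f}\geq\rho_c+3c_*$ everywhere, whenever $|f|\leq\theta\eta$.
\end{lemma}
\begin{proof}
As in \cite{MV}, we use the positivity of double commutators in a Gibbs state. For the operator $a^*(u)$ with $u$ real, it reads
\begin{equation}\label{HF}
\int wu^2\leq\int|\nabla u|^2+\eta\iint v(x-y)\bigl[\rho^w(y)u(x)^2+\gamma^w(x;y)u(x)u(y)\bigr].
\end{equation}
Constant $u$ gives $\mu\leq2\eta v_0\rho$. Also $\mu\geq-\eta$, since otherwise $\rho\leq\sum_je^{-\eta j}p_j(0)<\rho_c$. So Lemma \ref{local} applies.

(i) Let $p_*$ be the ideal pressure at zero chemical potential, and put
\[
\mathsf e(\varrho)=\tfrac12v_0\varrho^2+v_1(\varrho-\rho_c)+\tfrac12\int v\gamma_c^2 .
\]
Lemma \ref{local} gives $\Gamma^w(U_\Lambda)\geq\int\mathsf e(\rho^w)-o(1)V$. The variational principle for $T_\Lambda+\eta^2N$ gives $\mathcal S(\Gamma^w)-\Gamma^w(T_\Lambda)\leq V(p_*+C\eta^2)$. Hence, for $|w|\leq A\eta$,
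\begin{equation}\label{pup}
\ln Z(w)\leq Vp_*+\int\bigl[w\rho^w-\eta\,\mathsf e(\rho^w)\bigr]+o(1)\eta V .
\end{equation}
As a trial state, take the ideal Gibbs state of the nonzero modes, times a coherent state of density $\varrho-\rho_c$ in the zero mode. Wick's rule gives, uniformly for bounded $\varrho\geq\rho_c$,
\begin{equation}\label{plow}
\ln Z(\mu)\geq V\bigl(p_*+\mu\varrho-\eta\,\mathsf e(\varrho)-o(1)\eta\bigr).
\end{equation}
Compare this with (\ref{pup}) at $w=\mu$. We find that $\rho$ maximizes $\mu\varrho/\eta-\mathsf e(\varrho)$ up to $o(1)$ on a neighbourhood of $\rho$. Thus $\mu/\eta=\mathsf e'(\rho)+o(1)$. The second claim follows by completing the square in (\ref{pup}) at $w=\mu+f$ and subtracting (\ref{plow}) at $\varrho=\rho$.

(ii) Let $\theta=\min(\frac12,\frac14v_0\rho_0)$ and $w=\mu+f$. Given $x$, choose a normalized $u$ supported within $C\sqrt n$ of $x$, with $\int|\nabla u|^2\leq\theta\eta$. By (\ref{HF}), part (i) and Lemma \ref{local},
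\[
2v_0\int r_su^2\geq v_0\rho_0-2\theta-o(1).
\]
So some $y$ within $C\sqrt n$ of $x$ has $\rho^w(y)\geq\rho_c+\rho_0/5$. Cutting chains as in Lemma \ref{upper} gives
\[
\rho^w(y)\leq\sum_{j\leq2n}e^{C\eta j}p_j(0)+Cr_n(y)=\rho_c+o(1)+Cr_n(y).
\]
Hence $r_n(y)\geq c$. Since $p_{2n}(x-\cdot)\geq cp_n(y-\cdot)$ and $\gamma^w\geq0$, we also have $r_{2n}(x)\geq c$.

Chains of length at most $2s$ contribute $\rho_c-o(1)$ to $\rho^w(x)$. By Jensen's inequality and (\ref{phi}), chains longer than $4n$ contribute at least $c\,r_{2n}(x)\exp(-C/r_{2n}(x))$. This is bounded below by a positive constant.
\end{proof}

\medskip\noindent\textbf{Boxes and joints.}
From now on $w=\mu$. We write $\Gamma=\Gamma^\mu$ and $P_{\mathbf y,\mathbf x}=P^\mu_{\mathbf y,\mathbf x}$. The symbols $\Pb,\E$ refer to $P^\mu$ together with the auxiliary variables introduced below. Fix a small $\varepsilon>0$ before $\eta$, with $\varepsilon<c_*/2$ and $\varepsilon<\rho_0/4$.

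A \emph{cell} is a cube of a grid of spacing $\ell$, and a \emph{domino} is the union of two adjacent cells. Let $R$ be a large integer, chosen after $\eta$ and before $L$. Place in $\Lambda$ a family of $J$ cubes $B'$, each of $(5R)^d$ cells, at mutual distances at least $\ell$, with $J(R\ell)^d\geq cV$. Let $B\subset B^+\subset B'$ be the concentric cubes of $R^d$ and $(3R)^d$ cells. Put $u_B=|B|^{-1/2}1_B$.

Let $\out$ be the set of links that are not contained in any $B'$. Given $\out$, the sets of links contained in the different $B'$ are independent. Indeed, each set has to join up the loose ends of $\out$ in its own box, and different sets do not interact. We now add auxiliary randomness, independently in each box.

\emph{Step 1.} Mark every point independently with probability $q$. The \emph{arms} of a point are the $s$ links preceding it and the $s$ links following it. The other end of an arm is its \emph{root}. An arm is \emph{confined} if it stays in $B'$ and within $\kappa\sqrt s$ of its root. A marked point is a \emph{joint} of $B'$ if:
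\begin{itemize}
\item its loop has more than $2s$ links, and both its arms are confined;
\item no other marked point can be reached from it in at most $2s$ steps along links contained in $B'$.
\end{itemize}
Remove the arms of all joints of $B'$, and let $\xi'$ be the remainder, with its marks.

Attach any confined arms to the roots, so that incoming and outgoing arms meet in pairs. Mark the meeting points and no other new point. The resulting configuration again has remainder $\xi'$. Indeed, the chains of $\xi'$ are nonempty, so the new marks are more than $2s$ steps apart. The marks of $\xi'$ cannot reach a root in at most $s$ steps within $B'$, so their status is unaffected.

By (\ref{cut}), the law of the arms given $\xi'$ is therefore a product of Wiener measures restricted to confined paths, weighted by $e^{-\Phi}$ and summed over all pairings of the roots.

\emph{Step 2.} For an arm $b$, put
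\[
\mathcal E(b)=\eta\sum_{b_1,b_2\in b}\int_0^1\bar v(b_1(t)-b_2(t))\,dt ,
\]
the sum being over all ordered pairs of its links, equal or not. Since $\bar v$ is positive definite, the interaction $\mathcal V(b,b')$ of two arms is at most $\mathcal E(b)+\mathcal E(b')$. Call two arms \emph{neighbours} if their roots are within $3\kappa\sqrt s$. Other pairs do not interact.

Join each pair of neighbours independently by a \emph{bond}, with probability $1-e^{\mathcal V(b,b')-\mathcal E(b)-\mathcal E(b')}$. For a pair without a bond, the factor $e^{-\mathcal V(b,b')}$ is thereby replaced by $e^{-\mathcal E(b)}e^{-\mathcal E(b')}$. A joint is \emph{free} if neither of its arms has a bond.

Condition on $\xi'$, the bonds, and the non-free joints with their arms. Call this information $\mathcal F$. A remaining arm with root $y_i$, ending at $x$, has total weight
\[
\psi_i^\pm(x)=\int_{b\ \rm confined}\W^s(db)\,e^{-\Phi(b|\xi')-k_i\mathcal E(b)} .
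\]
Here $k_i$ is the number of its neighbours. The bridge runs from $y_i$ to $x$ or from $x$ to $y_i$, according to the sign. So the set $\Sigma$ of free joints has conditional law
\begin{equation}\label{perm}
\mathsf Q(d\Sigma)=\Xi^{-1}\Psi^+(\Sigma)\Psi^-(\Sigma)\,d\Sigma,\qquad
\Psi^\pm(\Sigma)=\operatorname{per}\bigl(\psi_i^\pm(x)\bigr)_{i,\,x\in\Sigma}.
\end{equation}
In this formula $d\Sigma$ is Lebesgue measure on unordered sets and $\Xi$ is the normalization.

\emph{Step 3.} Given also the pairing of the roots, the free joints are independent, with densities $\nu$ proportional to $\psi_i^+\psi_{i'}^-$. Assign a free joint at $x$ to each domino $\alpha\subset B'$ containing $x$ with probability
\begin{equation}\label{assign}
\frac{\inf_\alpha\nu}{2d\,\nu(x)},
\end{equation}
and leave it unassigned with the remaining probability. Given the assignments, the assigned joints are independent and uniform on their dominoes.

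Let $m_\alpha$ be the number of joints assigned to $\alpha$. Let $\mathbf X=(X_Q)$ count the assigned joints in the cells. Let $\tau_{Q,Q'}\in[0,1]$ be the total variation distance between the laws of $\mathbf X+1_Q$ and $\mathbf X+1_{Q'}$, given $(m_\alpha)$. Call $Q$ \emph{full} if $\sum_{\alpha\supset Q}m_\alpha\geq2(\rho_0-3\varepsilon)\kappa$, and put
\[
\Omega_B=(\rho_0-4\varepsilon)\,|B|\,R^{-2d}\sum_{Q,Q'\subset B\ \rm full}(1-2\varepsilon-\tau_{Q,Q'})_+ .
\]
This variable is at most $\rho|B|$. It depends only on $\out$ and on the links and auxiliary variables of $B'$.

\begin{lemma}\label{insert}
For every function $h\geq0$ of $\out$,
\[
\iint u_B(x)u_B(x')\int h\,dP_{x',x}\;dx\,dx'\geq\E[h\,\Omega_B].
\]
\end{lemma}
\begin{proof}
In a configuration with an open chain from $x'$ to $x$, mark the other points with probability $q$. Keep only the terms in which $x$ and $x'$, regarded as a single marked point, form a joint. Introduce bonds as in Step 2, and keep only the terms in which this joint is free.

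The data $\mathcal F$ then carry the same weight as in a closed configuration, except that one factor $q$ is missing. The integral $\Xi$ over the free arms is replaced by $\int\Psi^+(\Sigma\cup x)\Psi^-(\Sigma\cup x')\,d\Sigma$. All arms lie in $B'$, so $\out$ is determined by $\mathcal F$. Thus
\[
\int h\,dP_{x',x}\geq\frac1q\,\E\Bigl[\frac h\Xi\int\Psi^+(\Sigma\cup x)\Psi^-(\Sigma\cup x')\,d\Sigma\Bigr].
\]
Symmetrize in $x,x'$ and use the inequality of arithmetic and geometric means. The left side of the lemma is then at least
\begin{equation}\label{overlap}
\frac1q\,\E\Bigl[h\iint u_B(x)u_B(x')\,|\mathsf Q_x\wedge\mathsf Q_{x'}|\,dx\,dx'\Bigr],
\end{equation}
where $\mathsf Q_x(d\Sigma)=\Xi^{-1}(\Psi^+\Psi^-)(\Sigma\cup x)\,d\Sigma$. The bars denote total mass and $\wedge$ the minimum of two measures.

By (\ref{perm}), $dx\,\mathsf Q_x$ is the intensity of the pairs $(x,\Sigma\setminus x)$ with $x\in\Sigma$. We decrease it by counting only assigned $x$. The minimum of two mixtures dominates the mixture of the minima. So we may condition further on the pairing, the assignments and the unassigned joints.

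Given $\mathbf X$, the assigned joints are uniform in their cells. For $x\in Q$, the conditional version of $\mathsf Q_x$ therefore corresponds to the law of $\mathbf X-1_Q$, weighted by $\ell^{-d}X_Q$. If $Q$ is full, the binomial variable $X_Q$ is at least $(\rho_0-4\varepsilon)\kappa$ with probability at least $1-\varepsilon$, for small $\eta$. For $x,x'$ in full cells $Q,Q'$, the mass of the minimum is thus at least
\[
\ell^{-d}(\rho_0-4\varepsilon)\kappa\,(1-2\varepsilon-\tau_{Q,Q'})_+ .
\]
Insert this in (\ref{overlap}) and recall that $q=\kappa\ell^{-d}$.
\end{proof}

We next bound $\tau$. Identify cells with sites of $\Z^d$ and dominoes with edges. Each edge $\alpha$ carries $m_\alpha$ tokens, placed independently at either end with probability $\frac12$. Call a site of $B^+$ \emph{bad} if one of its edges has $m_\alpha<M$.

\begin{lemma}\label{transport}
For every $\varepsilon'>0$ there are $M<\infty$ and $\delta>0$ with the following property. For large $R$ and all sites $z,z'\in B$ there are numbers $c_S\geq0$, indexed by $S\subset B^+$ and independent of $(m_\alpha)$, such that
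\[
\tau_{z,z'}^2\leq Y_{z,z'}:=\sum_Sc_S\,1\{\text{all sites of $S$ are bad}\},\qquad\sum_Sc_S\delta^{|S|}\leq\varepsilon' .
\]
\end{lemma}
\begin{proof}
We may assume $D=|z-z'|_\infty>0$, attained in the first coordinate.

\emph{A random route.} For $0\leq t\leq D$ put
\[
\zeta(t)=z+\frac tD(z'-z)+\sum_{h,j}h^{3/4}\bigl(1-|t/h-j|\bigr)_+\,\zeta_{h,j} .
\]
Here $h=1,2,4,\dots$, and $j$ runs over the integers with $[(j-1)h,(j+1)h]\subset[0,D]$. The $\zeta_{h,j}$ are independent and uniform in $\{0\}\times[-1,1]^{d-1}$. The curve has Lipschitz constant at most $C$ and stays within $CR^{3/4}$ of $B$. Let $\pi$ be a nearest-neighbour path from $z$ to $z'$ that follows it within a bounded distance. For an independent copy $\zeta',\pi'$,
\[
I:=\sum_{y\in\pi,\,y'\in\pi'}e^{-|y-y'|}\leq C\sum_{j=0}^DI_j,\qquad I_j=e^{-c|\zeta(j)-\zeta'(j)|}.
\]

Let $i+2\leq j\leq D/2$, and let $h$ be the largest power of two with $2h\leq j-i$. The tent of scale $h$ centred nearest to $j$ is at least $\frac12$ at $j$, and its support lies in $(i,D]$. Condition on all coefficients whose tents start before $i$, and integrate over the coefficient of this tent. The conditional mean of $I_j$ is at most
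\[
Ch^{-3(d-1)/4}\leq C(j-i)^{-3/2}.
\]
This is summable, so the $k$-th moment of $\sum_{j\leq D/2}I_j$ is at most $k!\,C^k$. The other half is treated by reversing time. Hence
\begin{equation}\label{EIT}
\E\,e^{cI}\leq C\qquad\text{uniformly in }z,z',R .
\end{equation}

\emph{Detours.} All distances here are in the maximum norm. An \emph{animal} is a subset of $B^+$ that is connected by steps of length at most two. At most $C^k$ animals of size $k$ contain a given site. An \emph{obstruction} is an animal $\mathsf A$ of bad sites with $|\mathsf A|\geq R/10$ or $\dist(\mathsf A,\{z,z'\})\leq|\mathsf A|$. Include in $Y_{z,z'}$ the number of obstructions. Its contribution to $\sum c_S\delta^{|S|}$ tends to zero with $\delta$, uniformly in large $R$. We may now assume that there is no obstruction.

We use the following theorem of Kesten (see \cite{T}). Let a finite subset of $\Z^d$ be connected by steps of length one. Consider the sites at distance one from it that are joined to infinity by a nearest-neighbour path avoiding it. These sites form a nearest-neighbour connected set.

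No cluster of bad sites contains or surrounds $z$ or $z'$. Whenever $\pi$ first meets a cluster, we can therefore follow this exterior boundary to the site just after the last visit of $\pi$ to the cluster. Erasing loops gives a self-avoiding path $\tilde\pi\subset B^+$ from $z$ to $z'$ without bad sites.

A common site of $\tilde\pi$ and $\tilde\pi'$ either lies in $\pi\cap\pi'$, or is adjacent to a maximal bad animal that is within distance one of both $\pi$ and $\pi'$. For $M\geq3^d$ it follows that
\begin{equation}\label{animals}
(1+1/M)^{|\tilde\pi\cap\tilde\pi'|}\leq e^{I/M}\sum_{\mathcal A}\prod_{\mathsf A\in\mathcal A}e^{|\mathsf A|}\,1\{\mathsf A\text{ is bad}\}.
\end{equation}
The sum is over all families, possibly empty, of disjoint animals within distance one of both paths.

\emph{Moving the tokens.} Orient $\tilde\pi$ from $z$ to $z'$. On each of its edges, force one token to the head. The resulting law has density $\prod_{\alpha\in\tilde\pi}2h_\alpha/m_\alpha$, where $h_\alpha$ is the number of tokens at the head. Forcing one token to the tail gives the density $\prod_{\alpha\in\tilde\pi}2(m_\alpha-h_\alpha)/m_\alpha$. The law of $\mathbf X+1_z$ in the first case equals that of $\mathbf X+1_{z'}$ in the second.

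Average both densities over $\pi$. The factors in each product are independent, with mean one and second moment $1+1/m_\alpha$. So each averaged density has variance at most
\[
\E_{\pi,\pi'}(1+1/M)^{|\tilde\pi\cap\tilde\pi'|}-1 .
\]
By the triangle and Cauchy-Schwarz inequalities, this also bounds $\tau_{z,z'}^2$.

We complete $Y_{z,z'}$ by adding the mean of the right side of (\ref{animals}), minus one. An animal close to two sites $y,y'$ has size at least $c|y-y'|$. Hence replacing each indicator by $\delta^{|\mathsf A|}$ gives at most $\E\,e^{(1/M+\delta')I}-1$, where $\delta'\to0$ as $\delta\to0$. By (\ref{EIT}), this is small for large $M$ and small $\delta$.
\end{proof}

\begin{lemma}\label{typical}
For small $\eta$, large $R$ and large $L$,
\[
\Pb\Bigl(\sum_B\Omega_B<(\rho_0-C\varepsilon)|B|J\Bigr)\leq Ce^{-J}.
\]
\end{lemma}
\begin{proof}
Consider events $E_Q$ indexed by the cells of the boxes $B^+$. Call them \emph{rare} if
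\[
\Pb\Bigl(\bigcap_{Q\in S}E_Q\Bigr)\leq\delta^{|S|}\quad\text{for all }S,
\]
with $\delta=o(1)$ independent of $R$. A finite union of rare families is rare. We also write $S$ for the union of its cells. Applying (\ref{expmom}) to $f=te^{-\dist(\cdot,S)}$ gives
\begin{equation}\label{cells}
\E\,e^{tN(S)}\leq e^{Ct\ell^d|S|}\quad(0\leq t\leq2\eta),\qquad \E\prod_{Q\in S}N(Q)\leq(C\ell^d)^{|S|}.
\end{equation}
Call a point \emph{long} if its loop has more than $2s$ links, and \emph{short} otherwise. We show that the following seven families are rare.

\smallskip
(a) \emph{$N(Q)<(\rho_c+2c_*)\ell^d$.} Apply Lemma \ref{equal} to $f=-\theta\eta\chi_S$, where $\chi_S=\min(1,\dist(\cdot,S^c))$. By Lemmas \ref{upper} and \ref{thermo}(ii),
\[
\ln\E\,e^{-\theta\eta N(S)}\leq-\theta\eta\,(\rho_c+3c_*-o(1))\,\ell^d|S| .
\]
Use Markov's inequality and $\eta\ell^d\to\infty$.

\smallskip
(b) \emph{$Q$ contains more than $(\rho_c+\varepsilon)\ell^d$ short points.} Remove loops and drop $\Phi$. This bounds the factorial moment measures of the short loops by those of the ideal Poisson process at chemical potential $\mu$. The number $N'$ of short points in $S$ therefore satisfies
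\[
\ln\E\,e^{\eta N'}\leq\eta\,e^{C\eta s}\,\ell^d|S|\sum_{j\leq2s}p_j(0)=\eta(\rho_c+o(1))\ell^d|S| .
\]
Again use Markov's inequality.

\smallskip
(c) \emph{Some cell $Q'$ within $\kappa^4\ell$ of $Q$ contains more than $\Theta$ marks, or has $\int_0^1\sup_{x\in Q'}\mathcal N(x,t)\,dt>\Theta$.} By (\ref{cells}), the exponential of the number of marks in a set $S'$ of cells has mean at most $e^{C\kappa|S'|}$.

For the second alternative, cover each cell by $C\ell^d$ unit cubes, and choose one centre $z_{Q'}$ in each cell of $S'$. The function $f=c\sum_{Q'\in S'}e^{-|\cdot-z_{Q'}|}$ satisfies
\[
\|e^{t\Delta}f\|_\infty\leq Cc\bigl((1+t)^{-d/2}+\ell^{-d}\bigr).
\]
So $\mu+2f$ is admissible for small $c$. Apply (\ref{expmom}), sum over the choices of centres, and use Jensen's inequality in time. We obtain
\[
\E\exp\Bigl(c\sum_{Q'\in S'}\int_0^1\sup_{x\in Q'}\mathcal N(x,t)\,dt\Bigr)\leq(C\ell^d)^{|S'|}.
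\]
Thus all cells of $S'$ have one of the two defects with probability at most $e^{-c\Theta|S'|}$. Any $S$ contains $|S|/\kappa^C$ cells with disjoint $\kappa^4\ell$-neighbourhoods. Sum over the position of a defective cell in each neighbourhood. Since $\Theta/\kappa^C\to\infty$, rarity follows.

\smallskip
(d) \emph{$Q$ contains a mark with another mark at most $2s$ steps away on its loop.} For each $Q\in S$, pair such a mark with a nearest mark on the loop. These pairs form a graph of degree at most two, and each pair is chosen by at most two cells. So at least $|S|/6$ of the pairs are disjoint. Given $\xi$, the probability of finding disjoint pairs for all cells of a subset $S'$ is at most $\prod_{Q\in S'}4sq^2N(Q)$. By (\ref{cells}), the total probability is at most $2^{|S|}(Csq^2\ell^d)^{|S|/6}$.

\smallskip
(e) \emph{Event (d) fails, and $Q$ contains a long marked point whose two arms together have diameter larger than $\frac14\kappa\sqrt s$.} The stretches belonging to different cells have no common point. By (\ref{cut}) and (\ref{posdef}), the probability for $S$ is at most $(Cq)^{|S|}\,\E\prod_{Q\in S}N(f_Q)$, where
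\begin{align*}
f_Q(y)&=\int dy'\,\W^{2s}_{y,y'}\bigl(b(s)\in Q,\ \diam b>\tfrac14\kappa\sqrt s\bigr)\\
&\leq Ce^{-c\kappa^2}e^{-\dist(y,Q)/\sqrt s}.
\end{align*}
The function $f=s^{-d/2}\sum_{Q\in S}e^{-\dist(\cdot,Q)/\sqrt s}$ satisfies $f\leq C\ell^{-d}$ and $\|f\|_1\leq C|S|$. Hence (\ref{expmom}) bounds the probability by $(Cqs^{d/2}e^{-c\kappa^2})^{|S|}$, and $qs^{d/2}\leq\kappa^C$.

\smallskip
(f) \emph{Event (c) fails, and $Q$ contains a joint that is not free.} There are at most $\kappa^C\Theta$ arms near $Q$, and each has $\mathcal E\leq\kappa^C\eta s\Theta$. So the expected number of bonds at the joints of $Q$ is at most $\kappa^C\eta s\Theta^3=o(1)$. Bonds are conditionally independent, and each concerns at most two cells. The probability for $S$ is thus at most $2^{|S|}o(1)^{|S|/2}$.

\smallskip
Let $\varrho_Q$ be the minimum of $\rho$ and the density of long points in $Q$.

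\smallskip
(g) \emph{Events (a)--(f) fail, and some domino containing $Q$ receives fewer than $(\varrho_Q-\varepsilon)\kappa/2d$ joints from $Q$.} Given $\xi$, the numbers of long marked points in different cells are independent binomial variables. So it is rare for this number to be below $(\varrho_Q-\varepsilon/2)\kappa$. When (c)--(f) fail, each of these points is a free joint.

We claim that its assignment probabilities (\ref{assign}) are $(1-o(1))/2d$. Let $x'$ lie in a domino containing $Q$, and let $y_i$ be one of the two roots. Then $|x'-y_i|\leq\frac12\kappa\sqrt s$, so a bridge between them is confined with probability $1-o(1)$. Since (c) fails, a confined bridge satisfies
\[
\Phi(b|\xi')+k_i\mathcal E(b)\leq\kappa^C\Theta\,(\eta s+\mathcal E(b)).
\]
The bridge mean of $\mathcal E$ is at most $C\eta s$, as in (\ref{phi}). Therefore
\[
\psi_i^\pm(x')=(1-o(1))\,p_s(x'-y_i).
\]
The right side varies over the domino by a factor $1+o(1)$, because $\kappa\ell/\sqrt s\leq1/\kappa$. This proves the claim. Assignments are conditionally independent and $\kappa\to\infty$, so (g) is rare.

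\smallskip
If (a)--(g) all fail at $Q$, then $\varrho_Q\geq c_*$, and every domino containing $Q$ has $m_\alpha\geq c_*\kappa/4d$. Thus bad cells are rare, for any fixed $M$. Let $Y_B$ be the average of $Y_{z,z'}$ over $z,z'\in B$. By Lemma \ref{transport}, $\E\prod_BY_B\leq(\varepsilon')^j$ for any $j$ distinct boxes. Choose $\varepsilon'$ with $2(\varepsilon'/\varepsilon^2)^\varepsilon\leq e^{-1}$. Except with probability $e^{-J}$, all but $\varepsilon J$ boxes then have $Y_B\leq\varepsilon^2$. In these boxes the average of $\tau_{Q,Q'}$ is at most $\varepsilon$.

It remains to count the full cells. By rarity, except with probability $e^{-J}$, at most $\varepsilon JR^d$ cells have one of the defects (a)--(g). Lemmas \ref{equal} and \ref{thermo}(i), applied to $f=-t\eta\chi_S$ with $0<t<1$, give
\[
\ln\E\,e^{-t\eta N(S)}\leq-t\eta(\rho-Ct)\ell^d|S|+o(1)\eta V .
\]
Take $t$ to be a small multiple of $\varepsilon$. A given set of at least $\varepsilon JR^d$ cells then has $N(Q)<(\rho-\varepsilon)\ell^d$ throughout with probability at most $e^{-c(\varepsilon)\eta V}$. There are at most $2^{V/\ell^d}=e^{o(1)\eta V}$ sets of cells. So, except with probability $e^{-J}$, no such set exists.

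Suppose that a cell and its $2d$ neighbours have none of the defects (a)--(g) and have density at least $\rho-\varepsilon$. Each of them has $\varrho_Q\geq\rho_0-2\varepsilon$, so the cell is full. Hence all but a fraction $C\varepsilon$ of the cells of the boxes $B$ are full. The lemma follows from the definition of $\Omega_B$.
\end{proof}

Let $N_B=a^*(u_B)a(u_B)$ be the occupation number of the constant mode of $B$. Put $\bar b=(\rho_0-C\varepsilon)|B|$, with the constant of Lemma \ref{typical}. Constants $C'$ may depend on $\eta$ and $R$, but not on $L$ or $t$.

\begin{lemma}\label{laplace}
For $0<t<1/C'$ and large $L$,
\[
\Gamma\Bigl((1-t)^{\sum_BN_B}\Bigr)\leq C\exp\bigl(-t\bar bJ+C't^2J\bigr).
\]
\end{lemma}
\begin{proof}
The $N_B$ commute, and
\[
0\leq(1-t)^{N_B}\leq1-tN_B+\tfrac12t^2N_B(N_B-1).
\]
We represent the normal-ordered operators on the right by random variables. For a link $b$, put
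\[
h_B(b)=\frac{e^{-\mu}\,u_B(b(0))\,u_B(b(1))\,1\{b\subset B'\}}{\W^1_{b(0),b(1)}(\text{the path stays in }B')} .
\]
This is at most $C'$. Define
\[
O_B=\sum_bh_B(b)\,e^{\Phi(b|\xi\setminus b)},\qquad
O_B'=\frac12\sum_{\mathbf b=(b_1,b_2)}h_B(b_1)h_B(b_2)\,e^{\Phi(\mathbf b|\xi\setminus\mathbf b)},
\]
with sums over links having distinct endpoints, as in (\ref{cut}). Links in different boxes do not interact. By (\ref{cut}),
\begin{equation}\label{signed}
\Gamma\Bigl(\prod_B\bigl[1-tN_B+\tfrac12t^2N_B(N_B-1)\bigr]\Bigr)=\E\prod_B\bigl[1-tO_B+t^2O_B'\bigr].
\end{equation}
Identity (\ref{cut}) also shows that $\E[hO_B]$ is the left side of Lemma \ref{insert}. Hence
\[
\E[O_B|\out]\geq\E[\Omega_B|\out].
\]

Condition on $\out$ in (\ref{signed}), so that the product factorizes. Put $\Upsilon_B=O_B^2+O_B'$. Since $|1-y|\leq1-y+y^2/2$ for real $y$, each factor satisfies
\[
\bigl|\E[1-tO_B+t^2O_B'\,|\,\out]\bigr|\leq\E[1-t\Omega_B+t^2\Upsilon_B\,|\,\out].
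\]
We use conditional independence once more, and then the Cauchy-Schwarz inequality. For $t\rho|B|\leq\frac12$, this bounds (\ref{signed}) by
\begin{equation}\label{CS}
\Bigl(\E\,e^{-2t\sum_B\Omega_B}\Bigr)^{1/2}\Bigl(\E\prod_B(1+2t^2\Upsilon_B)^2\Bigr)^{1/2}.
\end{equation}
By Lemma \ref{typical}, the first expectation is at most $e^{-2t\bar bJ}+Ce^{-J}$. For small $t$ this is at most $Ce^{-2t\bar bJ}$.

For the second expectation, let $B''$ be the $R_0$-neighbourhood of $B'$. A link $b\subset B'$ has $\Phi(b|\xi\setminus b)\leq\eta\|v\|_\infty\int_\xi1_{B''}$, and there are at most $\int_\xi1_{B''}$ such links. Therefore
\[
(1+\Upsilon_B)^2\leq C'\exp\Bigl(C\eta\int_\xi1_{B''}\Bigr).
\]
The sets $B''$ are disjoint. By the first bound in (\ref{expmom}), the product of $(1+\Upsilon_B)^2$ over any $j$ boxes has mean at most $(C')^j$. Since $(1+2t^2\Upsilon_B)^2\leq1+4t^2(1+\Upsilon_B)^2$, the second expectation in (\ref{CS}) is at most $(1+C't^2)^J$.
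\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $d\geq3$, $\beta>0$, $\rho>\rho_c$ and $\varepsilon>0$, and let $v$ be as in section \ref{SM}. There is $\eta_0=\eta_0(d,v,\beta,\rho,\varepsilon)>0$ such that the following holds for every fixed $\eta\in(0,\eta_0)$.

(i) Every almost minimizing family of states satisfies
\[
\rho-\rho_c-\varepsilon\leq\underline\rho_0\leq\overline\rho_0\leq\rho-\rho_c+\varepsilon .
\]

(ii) For all $\lambda\geq0$ and $g>0$, the canonical and grand-canonical Gibbs states of (\ref{H}) satisfy these inequalities, and
\[
\max_{k\in\Lambda^*}\frac1V\,\w(N_k)\leq CV^{-1/(d+2)} .
\]
In particular, for $\varepsilon<\rho-\rho_c$ they exhibit non-extensive condensation.
\end{theorem}
\begin{proof}
Part (ii) follows from (i) and Theorems \ref{free} and \ref{nomacro}. Let $\sigma_\Lambda$ be almost minimizing.

The state $\Gamma$ minimizes $F$ at mean density $\rho$, so it is almost minimizing too. Hence the relative entropy is
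\[
\mathcal S(\sigma_\Lambda|\Gamma)=F(\sigma_\Lambda)-F(\Gamma)-\mu\bigl(\sigma_\Lambda(N)-\rho V\bigr)=o(V).
\]
Averaging $\sigma_\Lambda$ over translations does not increase it and leaves the $\sigma_\Lambda(N_k)$ unchanged. So we may assume that $\sigma_\Lambda$ is translation invariant.

The variational principle and the Golden-Thompson inequality give
\[
-\ln(1-t)\,\sigma_\Lambda\Bigl(\sum_BN_B\Bigr)\geq-\ln\Gamma\Bigl((1-t)^{\sum_BN_B}\Bigr)-\mathcal S(\sigma_\Lambda|\Gamma).
\]
Apply Lemma \ref{laplace} and divide by $J$, which is of order $V$ for fixed $\eta$ and $R$. Let $L\to\infty$ and then $t\to0$. We obtain
\[
\liminf_{V\to\infty}\frac{\sigma_\Lambda(N_B)}{|B|}\geq\rho_0-C\varepsilon .
\]
By translation invariance,
\[
\frac{\sigma_\Lambda(N_B)}{|B|}=\frac1V\sum_k\Bigl|\frac1{|B|}\int_Be^{ik\cdot x}dx\Bigr|^2\sigma_\Lambda(N_k).
\]
The squared factor is at most one, and it is at most $C(\delta R\ell)^{-2}$ for $|k|\geq\delta$. Let $R\to\infty$ at fixed $\eta$ and $\delta$, and then $\delta\to0$. This gives $\underline\rho_0\geq\rho_0-C\varepsilon$. Renaming $\varepsilon$ proves the lower bound.

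For the upper bound, the trial state used in (\ref{plow}) gives $\varphi(\rho)\leq-p_*+C\eta$. Since $U_\Lambda\geq0$,
\[
\limsup_{V\to\infty}\frac1V\bigl(\sigma_\Lambda(T_\Lambda)-\mathcal S(\sigma_\Lambda)\bigr)\leq-p_*+C\eta .
\]
Apply the variational principle for $T_\Lambda+\eta N+\sqrt\eta\sum_{|k|\geq\delta}N_k$. Let $V\to\infty$ and then $\delta\to0$. If $p(\cdot)$ denotes the ideal pressure, we find
\[
\sqrt\eta\,(\rho-\overline\rho_0)\geq p_*-p(-\eta-\sqrt\eta)-C\eta=\sqrt\eta\,(\rho_c-o(1)).\qedhere
\]
\end{proof}

The mechanism of \cite{MV} thus does not depend on the Hamiltonian being diagonal. The diagonal repulsion changes the type of the condensate, while its density remains close to $\rho-\rho_c$. The coupling $g$ may even vanish with the volume. By Theorem \ref{nomacro}(i), the condensation stays non-extensive for bounded $g$ with $gL^2\to\infty$.

Two questions remain open here. Theorem \ref{nomacro}(i) holds for every interaction, but our proof that the generalized condensate survives needs $v$ bounded and $\eta$ small. It does not cover hard spheres. Also, the optimality in Theorem \ref{nomacro} concerns the sum of the squared occupation numbers. We have not determined the exact growth of a single occupation number when $\eta>0$.

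\end{document}
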